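# Counting the instabilities of nonlinear localized waves in a periodic medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact index formula for the unstable eigenvalues of a wave trapped by a nonlinear point defect in an arbitrary one-dimensional periodic medium. It applies in every band gap and at finite power. We use it to prove that self-defocusing states of the first gap are stable at all powers in a large class of lattices, and that in other Kronig–Penney lattices they lose and regain stability arbitrarily many times. We also prove that Kerr states of the $n$th gap typically have $\sqrt2\,n+O(n^\varepsilon)$ oscillatory instabilities, uniformly in the power.

---

A periodic structure reflects waves whose frequencies fall in its band gaps, and nonlinearity can use these gaps to trap light or matter waves. The stability of such a state is harder to decide than that of an ordinary soliton. Bands lie on both sides of its frequency, so its energy has infinitely many negative directions. Resonances between the two sides produce oscillatory instabilities, which have been studied in coupled-mode theory [2,3] and asymptotically near band edges [4]. The Hamiltonian–Krein index theorems [5], which count the unstable modes of ordinary solitons, assume finitely many negative directions and do not apply.

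A nonlinear point defect is the simplest setting in which the whole band structure can be kept. Sukhorukov and Kivshar [1] reduced its stability problem to a scalar Evans function, whose zeros they computed for one two-layer lattice. They found that self-defocusing states of the first gap were always stable, and that states of higher gaps could be unstable. Dror and Malomed [6] observed the same first-gap stability numerically in a sinusoidal lattice. The rigorous spectral analyses of point nonlinearities known to us use a homogeneous background, where the Evans function is algebraic [7,8].

In this paper we give *an index theorem for band-gap states*, valid for any lattice and any nonlinearity (Theorem 1). In the main cases the index is found by reflecting the levels of a single *linear* defect about the frequency of the wave (Theorem 2). We then prove the first-gap stability observed in Ref. [1], and show that it fails for other lattices of the same family (Theorem 3). Finally, we count the instabilities in the high gaps (Theorem 4). Stability always means spectral stability.

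***Model.*** We consider the equation of Ref. [1],
$$
i\psi_t+\psi_{xx}+\nu(x)\psi+\delta(x)\,G(|\psi|^2)\,\psi=0 . \tag{1}
$$
Here $\nu$ is real, bounded and of period 1, and $G$ is real and $C^1$. A Kerr defect has $G(I)=\alpha+\beta I$ with $\beta=\pm1$. We label a wave $u(x)e^{i\omega t}$ by $E=-\omega$, the spectral parameter of $H=-\partial_x^2-\nu$.

***Band-gap structure and localized waves.*** Gap $0$ is $(-\infty,b_0)$. For $j\ge1$, band $j$ is $[b_{j-1},a_j]$ and gap $j$ is $(a_j,b_j)$, which may be empty (closed). An *edge* is an endpoint of an open gap. All other points of the spectrum $\sigma(H)$ are said to lie *inside a band*.

Let $1/\zeta(E)$ be the Green function of $H$ at $x=x'=0$. We use the following standard facts [9]. The function $-\zeta$ maps the upper half-plane $\mathbb C_+$ into itself, $\zeta(\bar E)=\overline{\zeta(E)}$, and
$$
\zeta^2=\frac{\Delta^2-4}{S^2}=4(b_0-E)\prod_{j\ge1}\frac{(a_j-E)(b_j-E)}{(\mu_j-E)^2}. \tag{2}
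$$
Here $\Delta$ and $S$ are the trace and the upper right entry of the monodromy matrix $M$ of the cell $(0,1)$, and $\mu_j\in[a_j,b_j]$ are the Dirichlet eigenvalues of that cell. We have $\zeta^2\sim-4E$ along vertical lines and as $E\to-\infty$. Also $a_j,b_j=\epsilon_j+o(1)$, where $\epsilon_j=\pi^2j^2-\int_0^1\nu\,dx$.

It follows that inside a band $\zeta(E+i0)=-i\rho(E)$, with $0<\rho<\infty$. In the gaps $\zeta$ is real, with $\zeta'<0$. It is positive in gap $0$ and on $(\mu_j,b_j)$, and negative on $(a_j,\mu_j)$. At an edge it vanishes like a square root, unless that edge is $\mu_j$. We sometimes assume:

**(D)** $\zeta$ vanishes at every edge.

This holds for every two-layer lattice with the defect on an interface. Indeed, let the layers have widths $d_i$ and wavenumbers $k_i$, and put $C_i=\cos k_id_i$ and $S_i=k_i^{-1}\sin k_id_i$. Then $S=C_2S_1+C_1S_2$, and at a zero of $S$,
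$$
\Delta^2-4=(M_{11}-M_{22})^2=(k_1^2-k_2^2)^2S_1^2S_2^2 .
$$
If this vanishes too, then $S_1=S_2=0$, so $M=\pm1$ and the gap is closed. The lattice of Ref. [1] has $\nu=30$ on $(0,\frac12)$ and $\nu=0$ on $(\frac12,1)$. All its gaps are open, because $30\notin4\pi^2\mathbb Z$.

A localized wave has its energy $E_*$ in a gap and is proportional to $(H-E_*)^{-1}\delta$. Its intensity $I_0=u(0)^2$ and its power $P=\int u^2dx$ satisfy
$$
G_0\equiv G(I_0)=\zeta(E_*)\ne0,\qquad P=-I_0\,\zeta'(E_*). \tag{3}
$$
Put $\kappa=I_0G'(I_0)$, $G_1=G_0+\kappa$ and $G_2=G_0+2\kappa$. If $\kappa=0$ the linearized problem is self-adjoint, so we assume $\kappa\neq0$.

A perturbation $(ve^{-i\gamma t}+\bar we^{i\bar\gamma t})e^{-iE_*t}$ obeys
$$
(H-E_*-\gamma)v=\delta\,(G_1v+\kappa w),\qquad (H-E_*+\gamma)w=\delta\,(\kappa v+G_1w).
$$
Write $f_\pm=f(E_*\pm\gamma)$ for any function $f$. The non-real spectrum then consists of the zeros of the Evans function [1]
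$$
Y(\gamma)=(\zeta_+-G_1)(\zeta_--G_1)-\kappa^2 . \tag{4}
$$
Let $N$ be the number of its zeros in $\mathbb C_+$, with multiplicity. The state is stable if $N=0$. An oscillatory instability is a quartet $\pm\gamma,\pm\bar\gamma$, and it contributes $2$ to $N$.

***Counting the instabilities.*** Define
$$
m(E)=\frac{\zeta(E)-G_1+|\kappa|}{\zeta(E)-G_1-|\kappa|}. \tag{5}
$$
This function maps $\mathbb C_+$ into itself, increases in the gaps, and tends to $1$ along vertical lines. Multiplying out gives
$$
2Y=(\zeta_+-G_1-|\kappa|)(\zeta_--G_1-|\kappa|)(m_++m_-),
$$
so the unstable eigenvalues are the roots of $m_++m_-=0$.

Equations of this form also arise for indefinite Sturm–Liouville operators [10]. The phase $\theta=\arg m(E+i0)\in[0,\pi]$ is $\pi$ times Krein's spectral shift function [11] for the linear defects $G_0$ and $G_2$. Excluding roots by adding phases is the small-phase principle of feedback theory [12]. Here we use the phases to count the roots.

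Let $J$ be the set of gap energies at which $\zeta$ lies strictly between $G_0$ and $G_2$. Then $\theta=\pi$ on $J$, and $\theta=0$ in the gaps outside $\bar J$. Inside a band,
$$
\cot\theta=\frac{\rho^2+G_0G_2}{2|\kappa|\rho},\qquad |m|^2=\frac{\rho^2+(G_1-|\kappa|)^2}{\rho^2+(G_1+|\kappa|)^2}. \tag{6}
$$
For $\gamma\in\mathbb C_+$ put, with principal logarithms,
$$
\Lambda(\gamma)=\log m_+-\log m_--i\pi,\qquad T=\tanh(\Lambda/4). \tag{7}
$$
Since $|\mathrm{Im}\,\Lambda|<\pi$, the functions $Y$, $\Lambda$ and $T$ have the same zeros in $\mathbb C_+$. The real and imaginary parts of $T$ have the same signs as those of $\Lambda$. Also $\Lambda(-\bar\gamma)=-\overline{\Lambda(\gamma)}$ and $\Lambda(i\infty)=-i\pi$.

The function $T$ extends continuously to the real axis. Where $m_+/m_-$ tends to $0$ or $\infty$, $T$ tends to $-1$ or $1$. Where $m_\pm$ are both zero or both infinite, their orders agree ($1$ in a gap, $\frac12$ at an edge), and the quotient has a finite nonzero limit.

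This last case occurs at $\gamma=0$. By Eq. (3), $d\ln P/dE=\zeta'/\kappa+\zeta''/\zeta'$, and therefore
$$
\frac{\zeta_+-G_2}{\zeta_+-G_0}=-\frac{2\kappa}{\zeta'\gamma}\Big[1+\frac\gamma2\,\frac{d\ln P}{d\omega}+O(\gamma^2)\Big].
$$
The left side is $m_+$ if $\kappa<0$ and $1/m_+$ if $\kappa>0$. Hence $\Lambda(0)=0$ and
$$
-|\kappa|\,\Lambda'(0)=\kappa\,\frac{d\ln P}{d\omega}=|\zeta'|\Big(1+\frac{\kappa\zeta''}{\zeta'^2}\Big). \tag{8}
$$

For almost all real $s$ we have $\mathrm{Im}\,\Lambda(s)=\theta_++\theta_--\pi$. Define the *overlap set*
$$
\mathcal O=\{s\in\mathbb R:\ \mathrm{Im}\,T(s)>0\}.
$$
By Eq. (6), apart from edges and endpoints of $J$, a point $s$ is in $\mathcal O$ in exactly two cases:

- one of $E_*\pm s$ is in $J$, and the other is in $J$ or inside a band;
- both are inside bands, and $\rho_+\rho_-<-G_0G_2$.

The set $\mathcal O$ is bounded, because $\theta=0$ far below the spectrum.

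Call a state *regular* if, at every real zero $s$ of $T$, both $E_*\pm s$ lie in gaps. Near such a zero $\Lambda$ is analytic and real on the axis, say $\Lambda\approx C(\gamma-s)^k$. Give the zero the weight $\lceil k/2\rceil$ if $C>0$ and $\lfloor k/2\rfloor$ if $C<0$. This is the number of nearby solutions of $\Lambda=i\eta$ in $\mathbb C_+$ for small $\eta>0$.

Let $N_a$ be the total weight of the real zeros. A simple zero counts exactly when $\Lambda'>0$, and we then call it an *anomalous* mode. Every sign change of $\Lambda$ from $-$ to $+$ counts at least once.

**Theorem 1.** *For every regular state, $N$ and $N_a$ are finite and*
$$
N+N_a=\sum_{(s,s')}\tfrac12\big[\operatorname{sgn}T(s)-\operatorname{sgn}T(s')\big], \tag{9}
$$
*where the sum runs over the components $(s,s')$ of $\mathcal O$. For each $E_*$, all but countably many $\kappa$ give regular states. If $\mathcal O$ is empty, the state is stable, whether or not it is regular.*

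*Proof.* The bounded harmonic function $\mathrm{Im}\,\Lambda$ is the Poisson integral of its boundary values. If $\mathcal O$ is empty, it is therefore negative throughout $\mathbb C_+$, and $N=0$.

In general, the positive part of the boundary function has bounded support. The negative part is not integrable, since $\mathrm{Im}\,\Lambda(i\infty)=-\pi$. Choose $\Gamma$ so that $[-\Gamma,\Gamma]$ contains $\mathcal O$, and the integral of the negative part over this interval exceeds four times that of the positive part. For $|\gamma|\ge3\Gamma$ the Poisson kernel varies on the interval by a factor of at most four. Hence $\mathrm{Im}\,\Lambda<0$ at all such $\gamma\in\mathbb C_+$. In particular, real zeros with $|s|>3\Gamma$ have weight zero.

Take a half-disc of radius greater than $3\Gamma$, with $T\neq0$ at its corners. For a regular state $T$ continues analytically across each real zero, so it has finitely many zeros in the closed half-disc. Near each real zero $T$ is real on the axis, so none of them lies in $\bar{\mathcal O}$. Thus $|T|$ is bounded below on $\bar{\mathcal O}$, and for small $\eta>0$ the image of the boundary avoids the segment $(0,i\eta]$.

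The winding number of this image about $i\eta$ is its signed number of crossings of the ray above $i\eta$. Crossings occur only for $s\in\mathcal O$. A component of $\mathcal O$ gives an arc in $\mathbb C_+$ with nonzero real endpoints, and its net number of crossings is the corresponding term of (9). By uniform continuity only finitely many terms are nonzero.

The right side of (9) is therefore the number of solutions of $T=i\eta$ in the half-disc. As $\eta\downarrow0$ these solutions converge to zeros of $T$. By Rouché's theorem, $N$ of them converge to interior zeros and $N_a$ to real zeros. This proves (9).

Finally, fix $E_*$ and discard the value of $\kappa$ with $G_2=0$. Then $m$ is finite and nonzero on the spectrum. At an irregular zero we thus have $m_++m_-=0$, that is,
$$
(\zeta_+-G_0)^{-1}+(\zeta_--G_0)^{-1}=1/\kappa .
$$
The left side does not involve $\kappa$. It is real only if one of the two points is an edge, or if both are inside bands with $\rho_+=\rho_-$ or $\rho_+\rho_-=G_0^2$. Neither equality holds on an interval, because $\zeta^2$ is meromorphic and $\zeta_\pm^2\sim\mp4\gamma$ as $\gamma\to i\infty$. So only countably many $s$, and hence countably many $\kappa$, can occur. ∎

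The index becomes explicit when $G_0G_2>0$. For a Kerr defect this covers all states if $\alpha\beta\ge0$, and all states with $I_0\notin[|\alpha|/3,|\alpha|]$ otherwise.

Assume also (D). Then $J$ has one interval $J_j$ in each open finite gap, and an interval $J_0$ in gap $0$ if $G_0>0$. On each interval $m$ increases from $-\infty$ to $0$. Define $c_j\in J_j$ by
$$
\zeta(c_j)=G_h\equiv\frac{2G_0G_2}{G_0+G_2}. \tag{10}
$$
These are the levels of the linear defect whose strength is the *harmonic mean* of $G_0$ and $G_2$.

Write $\tilde E=2E_*-E$ for the mirror image of $E$. Let $p$ be the number of $j$ with $\tilde c_j\in\sigma(H)$. Let $q$ be the number of pairs $j<l$ for which $J_j$ meets $\tilde J_l$.

**Theorem 2.** *Assume (D) and $G_0G_2>0$, and let $E_*$ lie in gap $n$.*

*(a) We always have $N\le2(p+q)$. If no $\tilde c_j$ is an edge, the state is regular and*
$$
N+N_a=2(p+q). \tag{11}
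$$

*(b) Suppose that $q=0$ and that $\tilde c_j\notin\sigma(H)$ for all $j\ne n$. Then the state is stable if and only if $\kappa\,dP/d\omega\ge0$. Otherwise $N=1$, and the instability is not oscillatory.*

*Proof.* (a) At every edge $m=m_e\equiv(G_1-|\kappa|)/(G_1+|\kappa|)>0$, and Eq. (10) says that $m(c_j)=-m_e$. Inside a band $0<\theta<\pi/2$, by Eq. (6). An irregular zero therefore requires one of $E_*\pm s$ to be an edge and the other to be some $c_j$.

No $J_j$ contains $E_*$, so the components of $\mathcal O$ come in mirror pairs, with equal terms in (9). There are two kinds.

If $E_*+s\in J_j$ and $E_*-s\in J_l$, then $m_+=\infty$ or $m_-=0$ at the left end, and $m_+=0$ or $m_-=\infty$ at the right end. The term is $1$.

If $E_*+s\in J_j$ and $E_*-s$ is inside a band, each end of the component comes from an endpoint of $J_j$ or from an edge. In both cases $T$ has the sign of $c_j-E_*-s$ there. The term is $1$ if $c_j-E_*$ lies in the component, and $0$ otherwise. This proves (11).

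If some $\tilde c_j$ is an edge, decrease $|\kappa|$ slightly at fixed $E_*$. The $J_j$ shrink and the $c_j$ move strictly monotonically. The state becomes regular, neither $p$ nor $q$ increases, and zeros in $\mathbb C_+$ persist. This gives the inequality.

(b) The same perturbation preserves the hypotheses, and by Eq. (8) it turns $\kappa\,dP/d\omega\ge0$ into a strict inequality. For upper bounds on $N$ we may thus assume that the state is regular and that $\Lambda'(0)\neq0$. Then $N+N_a=2p\le2$.

If $\Lambda'(0)>0$, then $N_a\ge1$, so $N\le1$. On the imaginary axis $\Lambda/i$ is real, positive near $0$ and negative at infinity. Hence there is an imaginary zero, and $N=1$.

If $\Lambda'(0)<0$, only $p=1$ needs attention. The band containing $\tilde c_n$ adjoins gap $n$, since otherwise $\tilde J_n$ would cover a whole gap and $q$ would be positive. Let $(s,s')$, with $s>0$, be the corresponding component of $\mathcal O$. Then $\Lambda$ is real on $[0,s]$, negative just to the right of $0$, and positive at $s$. It changes sign from $-$ to $+$ in $(0,s)$, and by symmetry also in $(-s,0)$. So $N_a\ge2$ and $N=0$. ∎

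Part (b) extends the Vakhitov–Kolokolov criterion [13], and its inverted form, to a necessary and sufficient condition in finite gaps. The proof uses (D) only for those bands that meet $\tilde J$.

As a check, take $\nu=0$ and $G=I^\sigma$. Then $\tilde c_0$ enters the spectrum at $\sigma=1/\sqrt2$, which is the known threshold for an internal mode [7].

***Self-focusing nonlinearity.*** Let $\beta=1$ and $\alpha\ge0$, assume (D), and take a state of the first gap. Suppose that $\tilde b_1<b_0$ and $\zeta(\tilde a_2)>G_2$. Then $\tilde J_0$ and $\tilde J_1$ lie between $E_*$ and $a_2$, so $q=0$ and no $c_j$ with $j\ge2$ contributes to $p$. Moreover $\tilde c_1<\tilde c_0$. By Theorem 2, the state is stable as long as $\tilde c_0<b_1$, that is, as long as
$$
\zeta(2E_*-b_1)>\frac{(\alpha+I_0)(\alpha+3I_0)}{\alpha+2I_0}. \tag{12}
$$
This is a closed-form bound for the onset of the oscillatory instability found in Ref. [1].

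Stability survives slightly beyond equality in (12). At equality, $\Lambda=\ln(m_+/|m_-|)$ vanishes at $s=b_1-E_*$. It is negative just to the left, because $m_+$ reaches $m_e$ with infinite slope. Slightly beyond equality $\Lambda$ is positive at the edge, so it has a sign change from $-$ to $+$. Then Eq. (11), with $p=1$, gives $N=0$. Thus an anomalous mode leaves the edge before any quartet appears, as in the coupled-mode scenario of Ref. [2].

***Self-defocusing nonlinearity.*** Let $\beta=-1$ and $\alpha\le0$, and assume only that $a_1<\mu_1$. The states of the first gap form one branch, consisting of those $E_*\in(a_1,\mu_1)$ with $\zeta(E_*)<\alpha$. On it $\kappa=G_0-\alpha$, so $0<\kappa/G_0\le1$.

**Theorem 3.** *(a) In every lattice $dP/d\omega<0$ along this branch, and a state is stable unless $\tilde c_j\in[b_0,a_1]$ for some $j\ge2$. In particular, the whole branch is stable if*
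$$
2\mu_1\le b_0+a_2 . \tag{13}
$$
*Condition (13) holds whenever $\sup\nu-\inf\nu\le\pi^2$, and it holds for the lattice of Ref. [1].*

*(b) For every $\alpha\le0$ and every $K$ there is a two-layer lattice, with the defect on an interface, whose branch contains $K+1$ stable states with an oscillatory unstable state between each consecutive pair.*

*Proof.* (a) We first show that $\zeta^2$ is convex on $(a_1,\mu_1)$. Put $\ell=\ln(-\zeta)$. The exponential representation of a function mapping $\mathbb C_+$ into itself [11] gives
$$
\ell'(E)=\int\frac{\xi(s)\,ds}{(s-E)^2},\qquad \xi(s)=\frac1\pi\arg\big(-\zeta(s+i0)\big).
$$
Here $\xi=1$ below $b_0$, $\xi=\frac12$ on the first band, $\xi=0$ on $(a_1,\mu_1)$, and $\xi\ge0$ beyond. The region $s>\mu_1$ adds nonnegative amounts to $\ell'$ and $\ell''$. With $x=(E-b_0)^{-1}$ and $y=(E-a_1)^{-1}$, we obtain
$$
\ell'\ge\frac{x+y}2,\qquad \ell''\ge-\frac{x^2+y^2}2,\qquad \frac{(\zeta^2)''}{\zeta^2}=2\ell''+4\ell'^2\ge2xy>0 .
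$$
Thus the last bracket in Eq. (8) is positive at $\kappa=G_0$. It is affine in $\kappa$ and positive at $\kappa=0$, so it is positive on the branch. Since $\kappa<0$, this gives $dP/d\omega<0$.

All of $J$ lies above $E_*$. Hence $q=0$, and $\tilde J$ can meet only the first band, at both of whose edges $\zeta$ vanishes. Theorem 2(b) now gives the stability claim. Under (13), every $j\ge2$ has $\tilde c_j<2\mu_1-a_2\le b_0$.

The min–max principle gives $\mu_1\le\pi^2-\inf\nu$, $b_0\ge-\sup\nu$ and $a_2\ge4\pi^2-\sup\nu$. These imply (13) when $\sup\nu-\inf\nu\le\pi^2$.

For the lattice of Ref. [1], add $30$ to $H$, so that $a_2\ge4\pi^2$. The trial function $\sin\pi x+\frac14\sin2\pi x$ gives
$$
\mu_1\le15+\frac{20\pi^2-320/\pi}{17}<21 .
$$
The edge $b_0$ solves $k\tan(k/4)=r\tanh(r/4)$, where $k^2=E$ and $r^2=30-E$. The left side increases with $E$ and the right side decreases. At $E=\pi^2$ the left side is $\pi$, while the right side exceeds $4.4\tanh1>3.3$. So $b_0>\pi^2$, and $2\mu_1<42<5\pi^2<b_0+a_2$.

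(b) Let $j\ge2$ and $a_j<\mu_j$. Suppose that the mirror image of the first band lies inside band $j$ for $E_*=t'$, and inside band $j+1$ for $E_*=t''$. For these two states $\mathcal O$ is empty, so they are stable, and $\mathrm{Im}\,T<0$ in $\mathbb C_+$.

Fix a point $b$ inside the first band, and let $T_t$ be the function (7) of the state $E_*=t$. Consider the continuous function
$$
f(t,y)=T_t(t-b+iy),\qquad t'\le t\le t'',\quad 0\le y\le y_0 .
$$
For large $y_0$ we have $\mathrm{Im}f<0$ on the top side of this rectangle. The same holds on both vertical sides.

On the bottom side, $f=1$ or $f=-1$ when the point $2t-b$ is the left or right endpoint of $J_j$. We have $\mathrm{Im}f>0$ when this point is in $J_j$, and $\mathrm{Im}f<0$ otherwise. The point starts to the left of $J_j$ and ends to its right. So $f$ has winding number one around the rectangle, and it vanishes at an interior point. The eigenvalue $t-b+iy$ there has positive real and imaginary parts.

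It remains to construct the lattice. Start from the comb $\nu=Q\sum_n\delta(x-n)$, for which $\Delta=2\cos k-Qk^{-1}\sin k$ and $S=k^{-1}\sin k$, with $k^2=E$. As $Q\to\infty$:

- The edges of the first band are $E=-z^2$ with $2z\tanh(z/2)=Q$ and $2z\coth(z/2)=Q$. This band lies exponentially close to $-Q^2/4$.
- Band $j+1$ starts at $\mu_j=\pi^2j^2>a_j$ and has width $8\pi^2j^2Q^{-1}(1+o(1))$.
- At $E=-(0.45Q)^2$, Eq. (2) gives $\zeta=-0.1Q+o(1)<\alpha$.

As $E_*$ runs from this last energy to $\mu_1$, the mirror image of the first band moves from negative energies to beyond $Q^2/4$. For large $Q$ it fits in turn inside each of the bands $2,\dots,K+2$.

Now replace each delta function by a layer of height $Q/d$ and width $d$. As $d\to0$, the functions $\Delta$ and $S$ converge locally uniformly, and the operators stay uniformly bounded below. The edges and Dirichlet eigenvalues are simple zeros, so they converge too. The finitely many strict inequalities used above therefore persist for small $d$. ∎

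***Higher band gaps.*** In a high gap almost every level that can resonate produces a quartet, whatever the power and the sign of the nonlinearity.

**Theorem 4.** *Assume (D), let all but finitely many gaps be open, and let $G=\alpha+\beta I$. For every $\varepsilon>0$ there is a constant $C$ such that the following holds for all large $n$. Every state of gap $n$ with $G_1\neq0$ has at least $\sqrt2\,n-Cn^\varepsilon$ unstable quartets. If $G_0G_2>0$, it has at most $\sqrt2\,n+Cn^\varepsilon$.*

The hypotheses hold for the lattice of Ref. [1]. The condition $G_1\ne0$ excludes at most one value of $I_0$.

*Proof.* Put $d=1/25$. For a band energy $E$, let $d_j$ be its distance from $[a_j,b_j]$, and suppose that all $d_j\ge d/2$. The $j$th factor of the product (2) is at least $[1+(b_j-a_j)/d_j]^{-1}$, and $\sum_j(b_j-a_j)/d_j$ is bounded uniformly in $E$. Hence $\rho^2\ge c(E-b_0)$ for some $c>0$.

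If $I_0\ge2|\alpha|$, then $G_0G_2>0$, and Eq. (6) gives $\sin\theta\le|\kappa/G_1|\le2/3$ with $\theta<\pi/2$. Otherwise $G_0$ and $G_2$ are bounded, and $\theta\to0$ uniformly as $\rho\to\infty$.

We can thus choose $L$, independently of the state, with two properties. For $j\ge L$, gap $j$ is open and lies within $d/2$ of $\epsilon_j$. At every energy above $\epsilon_L-1$ whose distance from the gaps is at least $d/2$,
$$
\theta\le\pi/4\quad\text{and}\quad\rho^2>-G_0G_2 . \tag{14}
$$

*Lower bound.* Call $j$ *good* if $L\le j\le\sqrt2\,n-1$ and $2n^2-j^2$ is not a square. The number of representations of $2n^2$ as a sum of two squares is $O(n^\varepsilon)$ [14]. So there are $\sqrt2\,n-O(n^\varepsilon)$ good $j$.

Fix a good $j$ and put $\gamma_j=\epsilon_j-E_*$. For $|s-\gamma_j|\le1$, the energy $E_*-s$ is within $1+d$ of $\pi^2(2n^2-j^2)-\int_0^1\nu\,dx$. It is therefore large and far from all gaps, and (14) applies to it. For $d\le|s-\gamma_j|\le1$, (14) also applies to $E_*+s$, and so $\mathrm{Im}\,\Lambda(s)\le-\pi/2$.

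Seen from the semicircle $|\gamma-\gamma_j|=1/5$, the rest of the real axis has harmonic measure at most $\frac4\pi\arctan\frac15<\frac13$. As $\mathrm{Im}\,\Lambda\le\pi$ there, the Poisson formula gives $\mathrm{Im}\,\Lambda<0$ on the semicircle.

Next we show that $T\neq0$ on the diameter. Since $0<\theta_-<\pi$, a zero would need both points inside bands and $\rho_+\rho_-=-G_0G_2$. By (14) this forces $\rho_+<\rho_-$. Since $G_1\ne0$, $|m|$ is a strictly monotone function of $\rho$. So at all such points $T$ is nonzero, with one and the same sign $\tau$.

The number of zeros in the half-disc is therefore the sum (9), restricted to the diameter. There are two cases.

If $G_0G_2\ge0$, the only component of $\mathcal O$ comes from the single interval of $J$ in gap $j$. Its term is $1$.

If $G_0G_2<0$, then $J$ has two intervals in gap $j$, one at each edge, and their components extend into the adjacent bands. One ends with $T=-1$, and the other begins with $T=1$. All remaining endpoints have the sign $\tau$. The sum is $\frac12(\tau+1)+\frac12(1-\tau)=1$.

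Each good $j$ thus gives exactly one zero. The half-discs and their mirror images are pairwise disjoint, because $j^2+l^2\ne2n^2$ for good $j$ and $l$. These zeros therefore belong to distinct quartets.

*Upper bound.* By decreasing $|\kappa|$ slightly we may assume that Eq. (11) holds. The condition $\tilde c_j\ge b_0$ gives $p\le\sqrt2\,n+O(1)$.

Consider a pair $j<l$ counted by $q$. If $j\ge L$, then $j^2+l^2=2n^2$, which leaves $O(n^\varepsilon)$ pairs. Each $j$ with $1\le j<L$ has at most one partner $l$, because the gaps near $2E_*$ are far apart.

Finally let $j=0$. For all but three of its partners $l$, the interval $[a_l,b_l]$ lies in $\tilde J_0$ and does not contain $\tilde c_0$. Then $|m_-|-m_e$ keeps one sign while $E_*+s$ crosses that gap. Meanwhile $m_+$ rises from $m_e$ to $\infty$ before $J_l$, and from $0$ to $m_e$ after it. On one of these two intervals $\Lambda=\ln(m_+/|m_-|)$ changes sign from $-$ to $+$.

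Together with its mirror image, this zero adds at least $2$ to $N_a$, which cancels the contribution of the pair in Eq. (11). Hence $N\le2\sqrt2\,n+O(n^\varepsilon)$. ∎

***Concluding remarks.*** Although the energy of a band-gap state has infinitely many negative directions, its unstable modes at a point defect obey a finite index formula. The right side of Eq. (9) replaces the Morse index of the classical theory, and the anomalous modes take the place of modes of negative Krein signature. As in that theory, the index is in general an upper bound for $N$. To obtain $N$ itself one must also locate the zeros of the explicit real function $\Lambda$ on finitely many intervals. In the situations of Theorems 2–4 we have supplied that information, or enough of it, analytically.

We have not treated nonlinear stability, layers of finite width, or different lattices on the two sides of the defect. Within the model, Eqs. (10), (12) and (13) allow stable band-gap states to be identified at finite power from linear band-structure data.
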